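\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF THAT TODA BLACK BRANES\\
ARE GOVERNED BY POLYNOMIALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The moduli functions $H_s$ of non-extremal black holes with intersecting
$p$-branes are considered. Ivashchuk and Melnikov conjectured that they are
polynomials of prescribed degrees whenever the intersections correspond to a
semisimple Lie algebra. They proved this for $A_m$ and $C_{m+1}$, using the
general solution of the $A_m$ Toda chain. A direct proof is given here, which
covers all semisimple Lie algebras and all signs of the couplings and does not
use any solution formula for the Toda chain. The Lax matrix is triangular at the
horizon. This makes $H_s$ the first member of a finite chain of linear
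equations, so that a derivative of $H_s$ vanishes identically. The exact degrees
follow by counting powers at infinity. The coefficients of the polynomials are
also obtained, and the examples of $A_2$ and $G_2$ are worked out.
\end{abstract}

\noindent PACS numbers: 04.70.Bw, 04.50.+h, 02.20.Sv, 02.30.Hq.

\section{Introduction}

Gravitational models with scalar fields and fields of forms admit a large family
of black holes carrying intersecting $p$-branes. In \cite{IM} the metric and the
matter fields of these solutions were expressed through one function $H_s(z)>0$
for each brane $s$ in a finite set $S$. The functions are defined for
$0<z<(2\mu)^{-1}$, where $\mu>0$ is the extremality parameter, and satisfy
\begin{equation}\label{master}
\frac{d}{dz}\left(\frac{1-2\mu z}{H_s}\,\frac{dH_s}{dz}\right)
=\bar B_s\prod_{t\in S}H_t^{-A_{st}} .
\end{equation}
The real constants $\bar B_s\ne0$ are proportional to the squared charges, and
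the matrix $(A_{st})$ encodes the intersections. The conditions at the horizon
and at spatial infinity are, respectively,
\begin{gather}
H_s\bigl((2\mu)^{-1}-0\bigr)\in(0,+\infty), \label{horizon}\\
H_s(+0)=1. \label{infinity}
\end{gather}

Suppose that $(A_{st})$ is the Cartan matrix of a semisimple Lie algebra, with
inverse $(A^{st})$. According to the conjecture of \cite{IM}, every solution
$H_s$ is then a polynomial of degree
\begin{equation}\label{ns}
n_s=2\sum_{t\in S}A^{st}.
\end{equation}
The main theorem of \cite{IM} is the case of the algebras $A_m$ and $C_{m+1}$,
$m\ge1$. Its proof takes Anderson's general solution of the $A_m$ Toda chain
\cite{And}, fixes the exponents in it by asymptotic matching, and embeds the
$C_{m+1}$ equations into those for $A_{2m+1}$. The $A_m$ black holes of
\cite{LY} rest on the same general solution. A parallel conjecture for fluxbranes
was stated in \cite{Iflux} and related to black branes in \cite{I14}. The
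polynomials have been computed for ranks up to five and for $E_6$ (see the review
\cite{BI}), and the black holes of rank two were recently rederived in
\cite{LWWZ}.

For an arbitrary semisimple algebra the Toda equations were integrated by Kostant
\cite{Kos}, Olshanetsky and Perelomov \cite{OP}, and Leznov and Saveliev
\cite{LS}. Their solutions can be written as matrix elements in the fundamental
representations. Regular monopoles were selected from these solutions in
\cite{GGO}. The closest result known to us is that of Karmakar, Lin, Nie and Wei
\cite{KLNW}, who describe the solutions of finite mass on the plane and find
their growth (see also \cite{Nie} for explicit radial solutions). Their equations
correspond to $\bar B_s>0$. The polynomial property can be extracted from this
theory, but three things are then required. One has to establish the solution
formula, to locate the given solution within it, and to show that the leading
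coefficient is not zero. In \cite{KLNW} these steps use group decompositions,
$W$-invariants and a non-vanishing result from \cite{Kos}.

In this paper we prove the conjecture for all semisimple Lie algebras without
those three steps. We start from the given solution and show that its derivative
of order $n_s+1$ is zero. The tools are classical. The Lax pair is that of
Flaschka \cite{Fl} and Bogoyavlensky \cite{Bog}, and the use of a highest weight
vector and of a unipotent gauge transformation goes back to \cite{Kos,LS}. The
simplification comes from normalizing the gauge transformation at the horizon,
where the Lax matrix is known in advance, and from reading the exact degrees off
the differential equations themselves.

Sect.~2 fixes the notation and lists the textbook facts that we use. The theorem
is proved in Sect.~3. In Sect.~4 we compute the coefficients and give examples.

\section{The equations and the graded module}

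\subsection{The horizon variable}

As in \cite{LY,I14}, we use the variable $x=1-2\mu z\in(0,1)$, which vanishes at
the horizon. We keep the symbol $H_s$ and denote $d/dx$ by a prime. With
$b_s=\bar B_s/(2\mu)^2\neq0$ and
\begin{equation}\label{ya}
y_s=\frac{xH_s'}{H_s},\qquad a_s=b_s\prod_{t\in S}H_t^{-A_{st}},
\end{equation}
we have
\begin{equation}\label{sys}
y_s'=a_s,\qquad xa_s'=-a_s\sum_{t\in S}A_{st}y_t .
\end{equation}
The first relation is (\ref{master}), and the second follows from (\ref{ya}).

\subsection{Facts on Lie algebras}

Let $(A_{st})$ be the Cartan matrix of a finite-dimensional complex semisimple
Lie algebra ${\cal G}$. We need the following facts
\cite[\S\S\,7, 18, 20, 21]{Hum}.

\medskip\noindent
{\bf (a)} $A_{st}=2(\alpha_s,\alpha_t)/(\alpha_t,\alpha_t)$, where the simple
roots $\alpha_s$ form a basis of a Euclidean space. The algebra ${\cal G}$ has
generators $e_t,f_t,h_t$, $t\in S$, such that
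\begin{equation}\label{chev}
[e_r,f_t]=\delta_{rt}h_t,\qquad [h_r,e_t]=A_{tr}e_t,\qquad
[h_r,f_t]=-A_{tr}f_t .
\end{equation}

\noindent
{\bf (b)} For each $s\in S$ there is a finite-dimensional ${\cal G}$-module $V$
and a vector $v\neq0$ in it such that
\begin{equation}\label{hw}
e_tv=0,\qquad h_tv=\delta_{st}v,\qquad t\in S,
\end{equation}
and $V$ is spanned by the vectors $f_{t_1}\cdots f_{t_k}v$, $k\ge0$.

\medskip\noindent
{\bf (c)} If operators on a finite-dimensional space satisfy $[h,e]=2e$,
$[h,f]=-2f$ and $[e,f]=h$, then the eigenvalues of $h$ are integers and form a
set symmetric about zero.

\medskip
Fix $s$, and let $V_k$ be the span of the vectors in (b) with exactly $k$
factors. Put
\[
E=\sum_te_t,\qquad f=\sum_tn_tf_t,\qquad h=\sum_tn_th_t .
\]
Definition (\ref{ns}) says that $\sum_rA_{tr}n_r=2$. Hence $[h,E]=2E$,
$[h,f_t]=-2f_t$ and $[E,f]=h$. So $h$ acts on $V_k$ as the number $n_s-2k$. By
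(c), $n_s$ is an integer and no eigenvalue of $h$ is less than $-n_s$. Thus
\begin{equation}\label{grading}
V=V_0\oplus\dots\oplus V_{n_s},\qquad V_0=\C v,\qquad
f_tV_k\subset V_{k+1},\qquad EV_k\subset V_{k-1},
\end{equation}
with $V_k=0$ for $k<0$ and $k>n_s$. We write $D$ for the operator equal to $k$ on
$V_k$, so that $Dv=0$ and $[D,f_t]=f_t$.

\medskip\noindent
{\bf Remark 1.} {\em For $A_m$ these data can be written down without any Lie
theory. In terms of matrix units, take $e_t=E_{t,t+1}$, $f_t=E_{t+1,t}$ and
$h_t=E_{tt}-E_{t+1,t+1}$, acting on $V=\Lambda^s\C^{m+1}$. If $(u_i)$ is the
standard basis, then $v=u_1\wedge\dots\wedge u_s$, and $V_k$ is spanned by the
products $u_{i_1}\wedge\dots\wedge u_{i_s}$ with $i_1<\dots<i_s$ and
$\sum_j(i_j-j)=k$. The largest value of $k$ is $s(m+1-s)=n_s$.}

\section{Polynomial structure of $H_s$}

{\bf Theorem.} {\em Let $(A_{st})$ be the Cartan matrix of a finite-dimensional
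semisimple Lie algebra, let $\mu>0$, and let $\bar B_s$, $s\in S$, be non-zero
real numbers. Then every solution of (\ref{master})--(\ref{infinity}) has the
form
\begin{equation}\label{poly}
H_s(z)=1+\sum_{k=1}^{n_s}P_s^{(k)}z^k,\qquad P_s^{(n_s)}\neq0,\qquad s\in S .
\end{equation}}

\noindent
{\bf Proof.} Since $x$ is an affine function of $z$, and (\ref{infinity}) fixes
the constant term, it suffices to show that $H_s$ is a polynomial in $x$ of
degree exactly $n_s$.

\medskip
{\em Step 1: the horizon.} By (\ref{horizon}), each $a_t$ extends continuously to
$x=0$. Since $y_t'=a_t$, so does $y_t$. Moreover $y_t(0)=0$, for otherwise
$(\ln H_t)'=y_t/x$ would make $\ln H_t$ unbounded as $x\to0$.

\medskip
{\em Step 2: the Lax equation.} Fix $s$ and consider the following operators on
$V$:
\[
N=\sum_ta_tf_t,\qquad Y=\sum_ty_th_t,\qquad L=D+E+Y+xN .
\]
From (\ref{sys}) and (\ref{chev}) we get
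\[
[D,N]=N,\qquad [E,N]=\sum_ta_th_t=Y',\qquad
[Y,N]=-\sum_{t,r}a_tA_{tr}y_rf_t=xN' .
\]
The sum of these three relations is $[L,N]=L'$. By Step 1, $L$ and $N$ are
continuous at $x=0$, and $L(0)=D+E$.

Put $g_0=1$ and $g_{k+1}(x)=\int_0^xg_k(\xi)N(\xi)\,d\xi$. The operator $g_k$
maps $V_j$ into $V_{j+k}$. Therefore $g=\sum_kg_k$ is a finite sum and is
invertible, with $g'=gN$ and $g(0)=1$. Now
$(gLg^{-1})'=g\,(L'-[L,N])\,g^{-1}=0$, and letting $x\to0$ we find
\begin{equation}\label{conj}
gL=(D+E)\,g .
\end{equation}

{\em Step 3: $H_s$ is a polynomial.} Let $\psi=H_s\,gv$. By (\ref{hw}) we have
$Lv=(y_s+xN)v$, so (\ref{conj}) gives
\[
x\psi'=H_s\,g\,(y_s+xN)v=H_s\,gLv=(D+E)\psi .
\]
The component of $\psi$ in $V_k$ is $\psi_k=H_s\,g_kv$. In components the last
equation reads $x\psi_k'=k\psi_k+E\psi_{k+1}$, that is,
\[
\bigl(x^{-k}\psi_k\bigr)'=E\bigl(x^{-k-1}\psi_{k+1}\bigr).
\]
Starting from $\psi_0=H_sv$, we obtain by induction
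\begin{equation}\label{der}
\frac{d^kH_s}{dx^k}\,v=x^{-k}E^k\psi_k,\qquad k\ge0 .
\end{equation}
For $k=n_s+1$ the right-hand side is zero, because $V_k=0$. Hence $H_s$ is a
polynomial of some degree $d_s\le n_s$. This holds for every $s\in S$.

\medskip
{\em Step 4: the exact degree.} The relation $y_s'=a_s$ is now an identity
between rational functions, and we may let $x\to\infty$ in it. The function $y_s$
has the finite limit $d_s$, so $y_s'=O(x^{-2})$. The function $a_s$ is asymptotic
to a non-zero multiple of $x^{-\sum_tA_{st}d_t}$. Therefore
\[
\sum_tA_{st}d_t\ \ge\ 2=\sum_tA_{st}n_t,\qquad s\in S .
\]
This says that $\gamma=\sum_t(n_t-d_t)\,\alpha_t/(\alpha_t,\alpha_t)$ satisfies
$(\alpha_s,\gamma)\le0$ for all $s$. As $\gamma$ is a non-negative combination of
the $\alpha_s$, we get $(\gamma,\gamma)\le0$. So $\gamma=0$, and $d_s=n_s$ for
all $s$. The theorem is proved.

\medskip\noindent
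{\bf Remark 2.} {\em Steps 1--4 use only the equations $y_s'=a_s$ on some
interval $(0,x_0)$ and the existence of finite positive limits $H_s(+0)$. With
$H_s(+0)=1$ these are the fluxbrane equations, so the conjecture of \cite{Iflux}
follows as well. Indeed, for any $b_s\neq0$ the map
\[
u_s\ \longmapsto\ \int_0^x\frac{d\xi}{\xi}\int_0^\xi
b_s\exp\Bigl(-\sum_tA_{st}u_t(\eta)\Bigr)d\eta
\]
is a contraction of the unit ball of $C([0,\varepsilon],\mathbb{R}^S)$ for small
$\varepsilon$. Its fixed point gives a local solution $H_s=e^{u_s}$, which is a
polynomial of degree $n_s$ by the proof above. If all $b_s>0$, then $y_s>0$ and
hence $H_s\ge1$ as long as all $H_t$ are positive. In that case the polynomials
are positive, and solve the equations, for all $x>0$.}

\section{Some examples}

\subsection{The coefficients}

The proof also determines the polynomials. Let $N_0=\sum_ta_t(0)f_t$. By
induction, $g_k=x^kN_0^k/k!+o(x^k)$ as $x\to0$. Letting $x\to0$ in (\ref{der})
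and using Taylor's formula, we get
\begin{equation}\label{coef}
H_s=H_s\big|_{x=0}\ \sum_{k=0}^{n_s}\frac{c_{s,k}}{(k!)^2}\,x^k,
\qquad\text{where}\quad E^kN_0^k\,v=c_{s,k}\,v .
\end{equation}
This is an expression of the Leznov--Saveliev type \cite{LS}. Here it is a
consequence of the proof and plays no part in it. The factor in front is fixed by
the condition $H_s=1$ at $x=1$. Below we write $a_t(0)=n_tp_t$, to match the
parameters of \cite{I14}.

\subsection{The algebra $A_2$}

Here $n_1=n_2=2$. For $s=1$ the module has the basis $v$, $f_1v$, $f_2f_1v$, so
that $c_{1,1}=2p_1$ and $c_{1,2}=4p_1p_2$. The case $s=2$ is symmetric. Thus
\[
H_s=\frac{1+2p_sx+p_1p_2x^2}{1+2p_s+p_1p_2},\qquad x=1-2\mu z,\qquad s=1,2 .
\]
These quadratic polynomials govern the Kaluza--Klein dyon and the $M2$--$M5$ dyon
described in \cite{IM}.

\subsection{The algebra $G_2$}

Let $A_{12}=-1$ and $A_{21}=-3$, so that $(n_1,n_2)=(6,10)$. For $s=1$ each of
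the spaces $V_0,\dots,V_6$ is one-dimensional. The operator $EN_0$ acts on
$V_0,\dots,V_5$ as multiplication by
\[
6p_1,\quad 10p_2,\quad 12p_1,\quad 12p_1,\quad 10p_2,\quad 6p_1,
\]
and $c_{1,k}$ is the product of the first $k$ of these numbers. By (\ref{coef}),
$H_1$ is proportional to
\[
1+6p_1x+15p_1p_2x^2+20p_1^2p_2x^3+15p_1^3p_2x^4+6p_1^3p_2^2x^5+p_1^4p_2^2x^6,
\]
in agreement with the polynomial listed in \cite{I14}.

\section{Conclusions}

We have shown that the moduli functions of non-extremal Toda black branes are
polynomials of degrees (\ref{ns}) for every semisimple Lie algebra. This contains
the theorem of \cite{IM} for $A_m$ and $C_{m+1}$, and the argument is the same
for all types. It consists of one commutator identity, one chain of linear
equations and a comparison of degrees. No smoothness or analyticity at the
horizon is assumed, and the signs of the $\bar B_s$ are arbitrary.

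Like the conjecture, the theorem describes the solutions that exist. It does not
say for which $\mu$ and $\bar B_s$ the boundary problem
(\ref{master})--(\ref{infinity}) is solvable; an obstruction is given in
\cite{IM}. The extremal case $\mu=0$, studied in \cite{LMMP}, has not been
considered here.

\end{document}
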